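\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{notations}[definition]{Notations}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wt}{\widetilde}

\title{Cyclic quivers, particle--hole duality, and giant graviton expansions of orbifold theories}
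\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the simple-sum giant graviton expansions conjectured by Fujiwara, Imamura, Mori, Murayama and Yokoyama for the superconformal indices of $\ZZ_k$ orbifold gauge theories, for all ranks and all baryonic charges. They follow from a reciprocity law for matrix integrals over cyclic quivers, which exchanges ranks with charges.
\end{abstract}

\tableofcontents

\section{Introduction}

The superconformal index of a gauge theory with group $U(N)$ is a matrix integral $Z_N$ which counts invariants with signs. Its limit $Z_\infty$ is an explicit infinite product. Holography predicts that the corrections at finite $N$ are themselves indices, of theories living on branes called giant gravitons, see Imamura \cite{imamura}. Gaiotto--Lee \cite{gl} gave this prediction a precise form. One singles out a letter $X$ with fugacity $x$, and their conjecture is
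\[
\frac{Z_N}{Z_\infty}=\sum_{m\ge 0}x^{mN}\,\wt Z_m ,
\]
where $\wt Z_m$ is a $U(m)$ index evaluated at $x^{-1}$. Murthy \cite{murthy} proved a different exact expansion, whose terms are not the $\wt Z_m$. Hatsuda \cite{hatsuda} studied specializations of the conjecture with Macdonald polynomials. For $\mathcal N=4$ Yang--Mills theory it was recently proved by Huang \cite{huang}, and a version with Wilson lines is proved in \cite{wilson}. In both proofs $X$ is an adjoint letter, so that the orthogonality of Hall--Littlewood polynomials is available.

In an orbifold theory, $X$ becomes a cycle of bifundamental letters. The ranks along the cycle may differ, and the determinants of the arrows carry baryonic charges. Fujiwara, Imamura, Mori, Murayama and Yokoyama \cite{fimmy} conjectured expansions for these theories and tested them numerically. As far as we know they were open for every cycle of length at least two.

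The setting is as follows. Fix $k\ge1$, take indices modulo $k$, and let $S$ be the $k\times k$ matrix given by $(Sv)_i=v_{i+1}$. For ranks $N\in\ZZ_{\ge0}^k$, charges $B\in\ZZ^k$ and a $k\times k$ matrix of letters $f$, the index is
\begin{equation}\label{eq_index_intro}
Z_{N,B}=\int\prod_i dU_i\left(\frac{\det U_i}{\det U_{i+1}}\right)^{B_i}\Exp\Big[\sum_{i,j}f_{ij}\tr U_i^{-1}\tr U_j\Big].
\end{equation}
Here $dU_i$ is the Haar probability measure on $U(N_i)$ and $\Exp$ is the plethystic exponential. The $\ZZ_k$ orbifold theory and the theory on its giant gravitons have letters
\[
f=1-\frac{(1-xS)(1-yS^{-1})(1-z)}{(1-p)(1-q)},\qquad
\wt f=1-\frac{(1-x^{-1}S^{-1})(1-p)(1-q)}{(1-yS^{-1})(1-z)}.
\]
Let $\wt Z_{m,N}$ be the index with letters $\wt f$, ranks $m$ and charges $N$. It is a power series in $y,z,p,q$ whose coefficients are Laurent series in $x^{-1}$. We will see that these coefficients are rational functions, so they can be expanded at $x=0$.

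\begin{theorem}\label{th_intro}
For all $k\ge1$, $N\in\ZZ_{\ge0}^k$ and $B\in\ZZ^k$,
\[
\frac{Z_{N,B}}{Z_\infty}=\sum_{m}(-1)^{\sum_i m_i(N_{i+1}-N_i)}\;x^{\sum_i m_iN_i}\;\wt Z_{m,N},
\]
where $m$ runs over the vectors of $B+\ZZ(1,\dots,1)$ with non-negative entries, and
\[
Z_\infty=\prod_{\ell\ge1}\frac{(1-p^\ell)^k(1-q^\ell)^k}{(1-x^{k\ell})(1-y^{k\ell})(1-z^\ell)^k}.
\]
The coefficient of each monomial in $y,z,p,q$ converges $x$-adically. The inverse expansion, with the two theories exchanged, also holds.
\end{theorem}

For equal ranks the sign is $+1$, and we obtain the conjectures \cite[(39), (49), (52)]{fimmy}. That paper allows unequal ranks or non-zero charges, one at a time. The sign only appears when both are present.

Theorem \ref{th_intro} is a case of Theorem \ref{th_main}. There the letters $X$ form any disjoint union of oriented cycles through all the vertices, $S$ is the corresponding permutation matrix, and all other letters are arbitrary. The dual letters are given by
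\[
1-\wt f=(1-xS)(1-f)^{-1}(1-x^{-1}S^{-1}),
\]
which is a matrix form of the relation \cite[(1.11)]{gl}. In particular we obtain an expansion for every abelian orbifold (Corollary \ref{cor_orbifold}). All gauge groups in this article are unitary. We do not treat the orientifold theories which are also discussed in \cite{fimmy}.

The proof writes the integral as the trace of an operator on an exterior power of a polynomial ring. Fermionic descriptions of this kind were used for Schur indices of circular quivers by Bourdier--Drukker--Felix \cite{bdf}. At any finite order in the other letters, the operator respects an ideal of finite codimension, and this reduces the trace to finite dimension. There we apply the duality between complementary exterior powers. It exchanges the operators that change the rank with those that multiply by a determinant. For a single vertex this duality is Jacobi's identity on complementary minors, whose use for Toeplitz determinants is familiar from B\"ottcher's proof \cite{bottcher} of the Borodin--Okounkov formula \cite{bo}. Finally the other letters are restored by a Gaussian average, as in \cite{murthy}.

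\section{Symmetric functions and exterior powers}

\subsection{Generalities}

\begin{notations}[Coefficients]\label{not_coeff}
Let $I$ be a finite set. For $i\in I$ and $\ell\ge1$, let $\alpha_{i,\ell}$ and $\beta_{i,\ell}$ be indeterminates of weight $\ell$. They form column vectors $\alpha_\ell$ and $\beta_\ell$. Fix an integer $d\ge0$, and let $A$ be the quotient of $\QQ(x)[\alpha,\beta]$ by the monomials of weight greater than $d$.

Let $\mathcal G$ be the set of polynomials $\rho\in A[u]$ such that $\rho(0)=1$ and the coefficient of $u^\ell$ is homogeneous of weight $\ell$. It is a group under multiplication, and its elements have degree at most $d$. It contains
\[
\varphi_i(u):=\exp\sum_{\ell\ge1}\frac{\alpha_{i,\ell}u^\ell}{\ell},\qquad
\psi_i(u):=\exp\sum_{\ell\ge1}\frac{\beta_{i,\ell}u^\ell}{\ell}.
\]
\end{notations}

\begin{notations}[Schur basis]
Let $V:=A[u]$. For a partition $\lambda$ with at most $n$ parts, we identify the Schur polynomial $s_\lambda$ in $n$ variables with
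\[
u^{\lambda_1+n-1}\wedge u^{\lambda_2+n-2}\wedge\dots\wedge u^{\lambda_n}\in\Lambda^nV.
\]
These elements form a basis. Exterior powers of negative degree are zero. For a Laurent polynomial $g$, let $T_g:V\to V$ be multiplication by $g$ followed by deletion of the negative powers of $u$.
\end{notations}

The following expression of Toeplitz minors is classical, see Bump--Diaconis \cite{bd}.

\begin{lemma}\label{lemma_toeplitz}
The coefficient of $s_\mu$ in $\Lambda^n(T_g)s_\lambda$ is
\[
\int_{U(n)}s_\lambda(U)\,s_\mu(U^{-1})\det g(U)\,dU.
\]
\end{lemma}
\begin{proof}
Write $g=\sum_j g_ju^j$. By Weyl's integration formula and the expression of Schur polynomials as quotients of alternants, the integral is $\det\big(g_{(\mu_b-b)-(\lambda_a-a)}\big)_{1\le a,b\le n}$. This is the required minor of $T_g$.
\end{proof}

We write $(\xi)_s:=\prod_{j=1}^s(1-\xi^j)$. Euler's identity $\sum_{t\ge0}\xi^{\binom t2}w^t/(\xi)_t=\prod_{j\ge0}(1+w\xi^j)$, taken at $w=-\xi^{s+1}$, gives in $\QQ((\xi))$
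\begin{equation}\label{eq_euler}
\sum_{t\ge0}\frac{\xi^{st}}{(\xi^{-1})_t}=
\begin{cases}
(\xi)_\infty/(\xi)_s&\text{if }s\ge0,\\
0&\text{if }s<0.
\end{cases}
\end{equation}

\subsection{Elementary operators}

\begin{definition}\label{def_elementary}
Let $D^+:=\Lambda(T_u)$. Since $V=uV\oplus A\cdot1$, every element of the exterior algebra $\Lambda V$ can be written uniquely as
\begin{equation}\label{eq_decomposition}
\eta=D^+\eta_1+D^+\eta_2\wedge1,
\end{equation}
where $1$ denotes the vector $u^0\in V$. Define
\[
D^-\eta:=\eta_1,\qquad R^-\eta:=\eta_2,\qquad R^+\eta:=D^+\eta\wedge1.
\]
For $b\in\ZZ$, let $D^{b}$ be $(D^+)^b$ if $b\ge0$ and $(D^-)^{-b}$ if $b<0$. Define $R^b$ in the same way. Let $\Delta:V\to V$ be the substitution $u\mapsto xu$, and set
\[
\Theta:=x^{-\binom n2}\Lambda^n(\Delta)\quad\text{on }\Lambda^nV.
\]
The elementary operators are $D^\pm$, $R^\pm$, $\Theta$ and
\[
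\Phi:=\Lambda(T_{\varphi(u)}),\qquad\Psi:=\Lambda(T_{\psi(1/u)})\qquad\text{for }\varphi,\psi\in\mathcal G.
\]
We write $\Phi_i$ and $\Psi_i$ for those attached to $\varphi_i$ and $\psi_i$.
\end{definition}

\begin{remark}\label{remark_schur}
We have $\Theta s_\lambda=x^{|\lambda|}s_\lambda$. The operator $R^b:\Lambda^nV\to\Lambda^{n+b}V$ sends $s_\lambda$ to $s_\lambda$ if $\lambda$ has at most $n+b$ parts, and to zero otherwise. Moreover $D^b=\Lambda(T_{u^b})$. Since $\varphi(u)$ never lowers exponents and $\psi(1/u)$ never raises them,
\[
\Psi D^b\Phi=\Lambda\big(T_{u^b\varphi(u)\psi(1/u)}\big)\qquad\text{for all }b\in\ZZ.
\]
\end{remark}

\subsection{Finite quotients and particle--hole duality}

\begin{notations}
For $L\ge d$ and $\rho\in\mathcal G$, the expression $u^L\rho(1/u)$ is a monic polynomial of degree $L$. Let $W_{L,\rho}\subset V$ be the ideal it generates. We identify $W_{L,\rho}$ with $A[u]$ by means of this generator. The quotient $E_{L,\rho}:=V/W_{L,\rho}$ is free over $A$ with basis $1,u,\dots,u^{L-1}$. Determinants are always taken in these bases.
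\end{notations}

\begin{lemma}\label{lemma_quotient}
To each elementary operator attach a pair $(L',\rho')$ and a map $W_{L,\rho}\to W_{L',\rho'}$ by the following table, where we assume $L,L'\ge d$.
\[
\begin{array}{c|c|c}
\text{operator}&(L',\rho')&\text{image of }g\in A[u]\\ \hline
\Phi&(L,\rho)&\varphi g\\
\Psi&(L,\rho\psi)&g\\
D^\pm,\ R^\pm&(L\pm1,\rho)&g\\
\Theta&(L,\rho(u/x))&x^Lg(xu)
\end{array}
\]
Filter $\Lambda^nV$ by the submodules $\Lambda^sW_{L,\rho}\wedge\Lambda^{n-s}V$, whose successive quotients are $\Lambda^sW_{L,\rho}\otimes\Lambda^{n-s}E_{L,\rho}$. Filter the target in the same way with $(L',\rho')$. Then the operator respects the filtrations. In particular it induces a map $\Lambda E_{L,\rho}\to\Lambda E_{L',\rho'}$, which we denote by the same letter.

On the $s$-th quotient, the operator is the tensor product of the $s$-th exterior power of the map in the table with this induced map. For $\Theta$ there is an additional factor $x^{\binom{n-s}2-\binom n2}$.
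\end{lemma}
\begin{proof}
The operators $\Phi$, $\Psi$, $D^\pm$ and $\Lambda(\Delta)$ are exterior powers of endomorphisms of $V$, which restrict to the maps in the table. For $\Psi$ and $D^-$, note that no term is deleted, because $u^{L'}\rho'(1/u)$ is a polynomial. The factor for $\Theta$ comes from its normalization. For $R^\pm$, use the identities
\[
R^+(\omega\wedge\eta)=D^+\omega\wedge R^+\eta,\qquad R^-(D^+\omega\wedge\eta)=\omega\wedge R^-\eta,
\]
together with $W_{L+1,\rho}=uW_{L,\rho}$.
\end{proof}

\begin{definition}[Particle--hole adjoint]
Let $E=E_{L,\rho}$ and $\vol:=u^{L-1}\wedge\dots\wedge u\wedge1$. For $n+m=L$, the formula $\eta\wedge\theta=(\eta,\theta)\vol$ defines a perfect pairing between $\Lambda^nE$ and $\Lambda^mE$. The adjoint of $C:\Lambda^nE\to\Lambda^{n'}E'$ is the map $C^\star$ such that $(C\eta,\theta)=(\eta,C^\star\theta)$.
\end{definition}

\begin{lemma}\label{lemma_adjoint}
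Let $n+m=L$ and $\rho(u)=\exp\big(-\sum_\ell\gamma_\ell u^\ell/\ell\big)$. The elementary operators with source $\Lambda^nE_{L,\rho}$ have adjoints
\begin{gather*}
(D^\pm)^\star=R^\mp,\qquad(R^\pm)^\star=(-1)^mD^\mp,\qquad\Theta^\star=x^{nm}\Theta^{-1},\\
\Psi_i^\star=\Psi_i^{-1},\qquad
\Phi_i^\star=\exp\Big(\sum_\ell\frac{\alpha_{i,\ell}\gamma_\ell}{\ell}\Big)\Phi_i^{-1}.
\end{gather*}
\end{lemma}
\begin{proof}
We have $E_{L+1,\rho}=uE_{L,\rho}\oplus A\cdot1$, and the volume element of $E_{L+1,\rho}$ is $D^+\vol\wedge1$. Take $\eta,\theta\in\Lambda E_{L+1,\rho}$ of complementary degrees and decompose them as in \eqref{eq_decomposition}. Expanding $\eta\wedge\theta$ gives
\[
(\eta,\theta)=(\eta_1,\theta_2)+(-1)^{\deg\theta}(\eta_2,\theta_1).
\]
Setting $\eta_2$, $\theta_1$, $\eta_1$ or $\theta_2$ equal to zero gives the adjoints of $D^+$, $D^-$, $R^+$ and $R^-$ respectively. For $D^-$ and $R^-$ one replaces $L$ by $L-1$.

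If $C:E\to E'$ is an isomorphism, then $\Lambda(C)^\star=\det(C)\Lambda(C^{-1})$. The determinant of $\Delta$ is $x^{\binom L2}$, and $\binom L2-\binom n2-\binom m2=nm$. The matrix of $T_{\psi_i(1/u)}$ is unitriangular. Finally, multiplication by $u$ on $E_{L,\rho}$ satisfies $\det(1-tu)=\rho(t)$, so $u^\ell$ has trace $\gamma_\ell$. The determinant of multiplication by $\varphi_i(u)$ is the exponential of the trace of $\sum_\ell\alpha_{i,\ell}u^\ell/\ell$, which gives the last formula.
\end{proof}

\section{Main objects and notations}

\subsection{Integrals attached to a permutation}

\begin{notations}
Let $\pi$ be a permutation of $I$. We write $i+1$ for $\pi(i)$ and $i-1$ for $\pi^{-1}(i)$, and we define the matrix $S$ by $(Sv)_i=v_{i+1}$. For $m,n\in\ZZ^I$, write $m\sim n$ if $m-n$ is constant on each cycle of $\pi$, and set
\[
m\cdot n:=\sum_im_in_i,\qquad\epsilon(m,n):=(-1)^{\sum_im_i(n_{i+1}-n_i)}.
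\]
The sign $\epsilon(m,n)$ depends only on the classes of $m$ and $n$ for $\sim$. For $s\in\ZZ$, the vector $n+s$ has entries $n_i+s$.
\end{notations}

\begin{definition}\label{def_functional}
Let $N\in\ZZ_{\ge0}^I$ and $B\in\ZZ^I$. Let $P_{i,\ell}$ and $\bar P_{i,\ell}$ be indeterminates, which we evaluate at $\tr U_i^\ell$ and $\tr U_i^{-\ell}$ for $U_i\in U(N_i)$. For a monomial $g$ in these indeterminates, set
\[
\langle g\rangle_{N,B}:=\int g\,\prod_{i\in I}\left(\frac{\det U_i}{\det U_{i+1}}\right)^{B_i}\frac{dU_i}{\det(1-x\,U_i^{-1}\otimes U_{i+1})}\ \in\QQ[[x]].
\]
If $N\in\ZZ^I$ has a negative entry, set $\langle g\rangle_{N,B}:=0$. The generating series of these integrals is
\[
J_{N,B}:=\Big\langle\exp\sum_{\ell\ge1}\frac{\alpha_\ell^TP_\ell+\bar P_\ell^T\beta_\ell}{\ell}\Big\rangle_{N,B}.
\]
It depends only on the class of $B$ for $\sim$.
\end{definition}

\subsection{Transfer operators}

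Assume here that $\pi$ is a single cycle, so that $I=\ZZ/k\ZZ$. For $n,m\in\ZZ^I$ define
\begin{equation}\label{eq_step}
C_i:=R^{\,n_{i+1}-n_i}\;\Theta\;\Psi_i\;D^{\,m_i-m_{i-1}}\;\Phi_i\ :\ \Lambda^{n_i}V\longrightarrow\Lambda^{n_{i+1}}V.
\end{equation}
To take traces we extend scalars from $\QQ(x)$ to $\QQ((x))$.

\begin{remark}[Convergence]\label{remark_banded}
Call an operator banded if its entries in the Schur bases have $x$-adic valuations bounded below, and if its $(\lambda,\mu)$ entry vanishes when $\big||\lambda|-|\mu|\big|$ is large enough. The elementary operators are banded, and so are products of banded operators. If one of the factors is $\Theta$, then the $(\lambda,\mu)$ entry of the product has valuation at least $|\lambda|-c$ for a constant $c$. The trace of such a product therefore converges. It is unchanged under conjugation by a banded operator with banded inverse, since the sums involved can be rearranged.
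\end{remark}

\begin{lemma}\label{lemma_trace}
Take $(n,m)=(N,B)$ in \eqref{eq_step}. Then, up to weight $d$,
\[
J_{N,B}=\Tr\big(C_k\cdots C_1,\ \Lambda^{N_1}V\big).
\]
\end{lemma}
\begin{proof}
Both sides vanish if some $N_i$ is negative. Otherwise, Cauchy's identity \cite[I.4]{mcd} gives
\[
\frac1{\det(1-x\,U_i^{-1}\otimes U_{i+1})}=\sum_{\lambda^i}x^{|\lambda^i|}s_{\lambda^i}(U_i^{-1})\,s_{\lambda^i}(U_{i+1}),
\]
where $\lambda^i$ has at most $\min(N_i,N_{i+1})$ parts. By Lemma \ref{lemma_toeplitz} and Remark \ref{remark_schur}, the integral over $U_i$ is the coefficient of $s_{\lambda^i}$ in $\Psi_iD^{B_i-B_{i-1}}\Phi_is_{\lambda^{i-1}}$. The operator $R^{N_{i+1}-N_i}\Theta$ supplies the factor $x^{|\lambda^i|}$ and the bound on the number of parts. The sum over $\lambda^1,\dots,\lambda^k$ is then the trace.
\end{proof}

Next we choose ideals which the operators $C_i$ carry around the cycle. Set
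\begin{equation}\label{eq_rho}
\gamma_\ell:=(1-x^\ell S)^{-1}\beta_\ell,\qquad\rho_i(u):=\exp\Big(-\sum_\ell\frac{\gamma_{i,\ell}u^\ell}{\ell}\Big)\in\mathcal G.
\end{equation}
The equations $\gamma_{i,\ell}-x^\ell\gamma_{i+1,\ell}=\beta_{i,\ell}$ say that $(\rho_i)_{i\in I}$ is the unique family in $\mathcal G$ with
\begin{equation}\label{eq_periodic}
\rho_{i+1}(u)=(\rho_i\psi_i)(u/x).
\end{equation}

\begin{definition}[Finite traces]\label{def_finite}
A pair $(n,m)\in\ZZ^I\times\ZZ^I$ is admissible if $n_i+m_i\ge d$ and $n_{i+1}+m_i\ge d$ for all $i$. For such a pair, Lemma \ref{lemma_quotient} and \eqref{eq_periodic} show that $C_i$ induces a map
\[
C_i:\Lambda^{n_i}E_{n_i+m_{i-1},\,\rho_i}\longrightarrow\Lambda^{n_{i+1}}E_{n_{i+1}+m_i,\,\rho_{i+1}}.
\]
Its factors $\Psi_i$ and $\Theta$ act on quotients of rank $n_i+m_i$. Define
\[
F(n,m):=\Tr\big(C_k\cdots C_1,\ \Lambda^{n_1}E_{n_1+m_k,\,\rho_1}\big)\in A.
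\]
\end{definition}

If $n$ or $m$ has a negative entry, one of the exterior powers along the cycle is zero, so $F(n,m)=0$.

\section{Reciprocity between ranks and charges}

\subsection{Reduction to finite traces}

\begin{proposition}\label{prop_durfee}
Let $\pi$ be a cycle of length $k$, let $\xi:=x^k$, and let $(N,M)$ be admissible. Then, up to weight $d$,
\begin{equation}\label{eq_durfee}
J_{N,M}=\sum_{s\ge0}\frac{x^{s\sum_i(M_i+s)}}{(\xi)_s}\,F(N-s,M+s).
\end{equation}
The sum is finite.
\end{proposition}
\begin{proof}
We compute the trace of Lemma \ref{lemma_trace} in another basis. Let $L=N_1+M_k$, $W=W_{L,\rho_1}$ and $E=E_{L,\rho_1}$. Replace the basis $(u^j)_{j\ge0}$ of $V$ by
\[
u^j\quad(0\le j<L),\qquad u^j\rho_1(1/u)\quad(j\ge L).
\]
The change of basis is $1+Y$, where $Y$ is a band matrix with finitely many distinct entries, all of positive weight. Hence $Y^{d+1}=0$, and the induced change of basis of $\Lambda^{N_1}V$ is banded with banded inverse. By Remark \ref{remark_banded} it does not change the trace.

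The new basis is adapted to the filtration of Lemma \ref{lemma_quotient}. So the trace is the sum over $s$ of the traces on $\Lambda^sW\otimes\Lambda^{N_1-s}E$. The second factor contributes $F(N-s,M+s)$.

On $W\cong A[u]$, the composite of the maps in the table sends $u^j$ to
\[
x^{\sum_i(N_i+M_i)}\xi^ju^j+\text{higher powers of }u.
\]
Its trace on $\Lambda^sW$ is therefore
\[
x^{s\sum_i(N_i+M_i)}\sum_{0\le j_1<\dots<j_s}\xi^{j_1+\dots+j_s}
=x^{s\sum_i(N_i+M_i)}\,\frac{\xi^{\binom s2}}{(\xi)_s}.
\]
Including the additional factor attached to $\Theta$, the vertex $i$ contributes to the exponent of $x$ the amount
\[
s(N_i+M_i)+\binom s2+\binom{N_i-s}2-\binom{N_i}2=s(M_i+s).\qedhere
\]
\end{proof}

\begin{remark}
For $k=1$ and $\alpha=\beta=0$, the trace $F(n,m)$ is the generating function of partitions in an $n\times m$ box. Then \eqref{eq_durfee} is the classical dissection of partitions by Durfee rectangles.
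\end{remark}

\begin{corollary}\label{cor_rational}
For any permutation $\pi$ and any monomial $g$, the series $\langle g\rangle_{N,B}$ is a rational function of $x$.
\end{corollary}
\begin{proof}
The integral is a product over the cycles of $\pi$. For one cycle, take $d$ large and choose $M\sim B$ such that $(N,M)$ is admissible. The right hand side of \eqref{eq_durfee} belongs to $A$.
\end{proof}

\subsection{Duality of the finite traces}

\begin{definition}[Dual integrals]\label{def_dual}
For a monomial $g$, form the rational function $\langle g\rangle_{m,N}$ attached to $\pi^{-1}$ and replace $x$ by $x^{-1}$. Denote the result by $\langle g\rangle^\sim_{m,N}$. Both functionals are extended $\QQ(x)$-linearly. Set
\[
\wt\alpha_\ell:=-S\alpha_\ell,\qquad\wt\beta_\ell:=-x^{-\ell}\beta_\ell,\qquad
\wt J_{m,N}:=\Big\langle\exp\sum_{\ell\ge1}\frac{\wt\alpha_\ell^TP_\ell+\bar P_\ell^T\wt\beta_\ell}{\ell}\Big\rangle^\sim_{m,N}.
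\]
Thus $\wt J_{m,N}$ is obtained from the series $J_{m,N}$ for $\pi^{-1}$ by the substitution
\[
(x,\alpha,\beta)\mapsto(x^{-1},\wt\alpha,\wt\beta),
\]
which preserves weights. When $\pi$ is a cycle, let $\wt F(m,n)$ be obtained by the same substitution from the finite trace $F(m,n)$ for $\pi^{-1}$.
\end{definition}

Note that $(n,m)$ is admissible for $\pi$ if and only if $(m,n)$ is admissible for $\pi^{-1}$.

\begin{notations}
We set
\[
\kappa:=\exp\sum_{\ell\ge1}\frac{\alpha_\ell^T(1-x^\ell S)^{-1}\beta_\ell}{\ell}.
\]
\end{notations}

\begin{proposition}\label{prop_duality}
If $\pi$ is a cycle and $(n,m)$ is admissible, then
\[
F(n,m)=\epsilon(m,n)\,x^{m\cdot n}\,\kappa\,\wt F(m,n).
\]
\end{proposition}
\begin{proof}
The pairing is perfect, so $F(n,m)=\Tr(C_1^\star\cdots C_k^\star)$. By Lemma \ref{lemma_adjoint},
\[
C_i^\star=c_i\;\Phi_i^{-1}\,R^{\,m_{i-1}-m_i}\,\Psi_i^{-1}\,\Theta^{-1}\,D^{\,n_i-n_{i+1}},
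\]
with
\[
c_i=(-1)^{m_i(n_{i+1}-n_i)}\,x^{n_im_i}\exp\sum_\ell\frac{\alpha_{i,\ell}\gamma_{i,\ell}}{\ell}.
\]
For the sign, observe that each factor $R^\pm$ of $C_i$ acts on a space whose complementary degree is $m_i$. By \eqref{eq_rho}, the product of the $c_i$ is $\epsilon(m,n)x^{m\cdot n}\kappa$.

The substitution of Definition \ref{def_dual} turns $\varphi_i$ and $\psi_i$ into
\[
\wt\varphi_i(u)=\varphi_{i+1}(u)^{-1},\qquad\wt\psi_i(u)=\psi_i(u/x)^{-1}.
\]
Since $\Delta T_{g(u)}\Delta^{-1}=T_{g(xu)}$, the corresponding operators satisfy
\[
\wt\Phi_i=\Phi_{i+1}^{-1},\qquad\Psi_i^{-1}\Theta^{-1}=\Theta^{-1}\wt\Psi_i.
\]
Move the first factor $\Phi_1^{-1}$ to the end of the trace and regroup. We obtain
\[
F(n,m)=\epsilon(m,n)\,x^{m\cdot n}\,\kappa\,\Tr(\wt C_1\cdots\wt C_k),\qquad
\wt C_i:=R^{\,m_{i-1}-m_i}\,\Theta^{-1}\,\wt\Psi_i\,D^{\,n_i-n_{i+1}}\,\wt\Phi_i.
\]
The $\wt C_i$ are the operators \eqref{eq_step} for the permutation $\pi^{-1}$, the pair $(m,n)$ and the parameters $(x^{-1},\wt\alpha,\wt\beta)$.

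It remains to compare the quotients on which they act. The source of $\wt C_i$ is $\Lambda^{m_i}E_{m_i+n_{i+1},\,\wt\rho_i}$ with $\wt\rho_i:=\rho_{i+1}$. Equation \eqref{eq_periodic} can be rewritten as $\wt\rho_{i-1}(u)=(\wt\rho_i\wt\psi_i)(xu)$, which is the same equation for the dual data. By uniqueness of its solution, these are the quotients of Definition \ref{def_finite}. Hence the last trace is $\wt F(m,n)$.
\end{proof}

\subsection{The reciprocity law}

From now on, rational functions of $x$ are expanded at $x=0$.

\begin{theorem}\label{th_reciprocity}
For every permutation $\pi$ of $I$ and all $N,B\in\ZZ^I$,
\begin{equation}\label{eq_reciprocity}
J_{N,B}=\frac{\kappa}{\prod_{\ell\ge1}\det(1-x^\ell S)}\sum_{\substack{m\in\ZZ_{\ge0}^I\\ m\sim B}}\epsilon(m,N)\,x^{m\cdot N}\,\wt J_{m,N}.
\end{equation}
The coefficient of each monomial in $\alpha,\beta$ converges in $\QQ((x))$.
\end{theorem}
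\begin{proof}
Both sides are products over the cycles of $\pi$, so we may assume that $\pi$ is a cycle of length $k$. The product of determinants is then $(\xi)_\infty$ with $\xi=x^k$. It is enough to work up to an arbitrary weight $d$.

Choose $M\sim B$ such that $(N,M)$ is admissible. Since $\wt J_{m,N}$ vanishes when $m$ has a negative entry, we may sum over $m=M+j$ for all $j\in\ZZ$. The sign $\epsilon:=\epsilon(M+j,N)$ does not depend on $j$.

We have $\wt J_{M+j,N}=\wt J_{M+j,N-j}$, and the pair $(M+j,N-j)$ is admissible for $\pi^{-1}$. Proposition \ref{prop_durfee} is an identity in $A$, so the substitution of Definition \ref{def_dual} can be applied to it. This gives
\[
\wt J_{M+j,N}=\sum_{t\ge0}\frac{x^{-t\sum_i(N_i-j+t)}}{(\xi^{-1})_t}\,\wt F(M+j-t,\,N-j+t).
\]
Put $s=j-t$. Only finitely many $s\in\ZZ$ satisfy $\wt F(M+s,N-s)\ne0$. Moreover
\[
(M+s+t)\cdot N-t\sum_i(N_i-s)=(M+s)\cdot N+kst.
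\]
Therefore
\[
\sum_{j\in\ZZ}x^{(M+j)\cdot N}\wt J_{M+j,N}
=\sum_{s\in\ZZ}x^{(M+s)\cdot N}\,\wt F(M+s,N-s)\sum_{t\ge0}\frac{\xi^{st}}{(\xi^{-1})_t}.
\]
Each inner series converges, which proves convergence of the left hand side and justifies the rearrangement. By \eqref{eq_euler}, the right hand side of \eqref{eq_reciprocity} is
\[
\sum_{s\ge0}\frac{\epsilon\,\kappa\,x^{(M+s)\cdot N}}{(\xi)_s}\,\wt F(M+s,N-s)
=\sum_{s\ge0}\frac{x^{s\sum_i(M_i+s)}}{(\xi)_s}\,F(N-s,M+s),
\]
where we used Proposition \ref{prop_duality}. By Proposition \ref{prop_durfee} this is $J_{N,M}=J_{N,B}$.
\end{proof}

\begin{example}
The sign is already visible for $k=2$ and $N=B=(1,0)$. The left hand side of \eqref{eq_reciprocity} is the constant term of $u\,\varphi_1(u)\psi_1(1/u)$, so its coefficient of $\beta_{1,1}$ is $1$. On the right hand side, $m=(j+1,j)$, $\epsilon(m,N)=-1$ and $m\cdot N=j+1$. Cauchy's identity and Pieri's rule give $\langle\bar P_{1,1}\rangle^\sim_{m,N}=x^{-j}/(\xi^{-1})_j$. The coefficient of $\beta_{1,1}$ is thus
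\[
\frac1{(\xi)_\infty}\sum_{j\ge0}(-1)\,x^{j+1}\,(-x^{-1})\,\frac{x^{-j}}{(\xi^{-1})_j}=1.
\]
\end{example}

\section{Giant graviton expansions}

\subsection{Quiver theories with arbitrary letters}

Let $\mathbf y=(y_1,\dots,y_r)$ be further fugacities and let $\mm$ be the maximal ideal of $\QQ(x)[[\mathbf y]]$. If $h$ is a scalar, a vector or a matrix over this ring, $h_\ell$ is obtained by raising $x$ and all the $y_a$ to the power $\ell$.

\begin{definition}[Index and dual index]\label{def_index}
A system of letters consists of a matrix $f=xS+h$ and two column vectors $v,w$, where $h$, $v$ and $w$ have entries in $\mm$. The vectors count fundamental and antifundamental letters. The index and its stable limit are
\begin{align*}
Z_{N,B}&:=\Big\langle\exp\sum_{\ell\ge1}\frac{\bar P_\ell^Th_\ell P_\ell+v_\ell^TP_\ell+\bar P_\ell^Tw_\ell}{\ell}\Big\rangle_{N,B},\\
Z_\infty&:=\prod_{\ell\ge1}\frac{\exp\big(v_\ell^T(1-f_\ell)^{-1}w_\ell/\ell\big)}{\det(1-f_\ell)}.
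\end{align*}
The dual letters are defined by
\begin{align*}
1-\wt f&:=(1-xS)(1-f)^{-1}(1-x^{-1}S^{-1}),\\
\wt v^{\,T}&:=x\,v^T(1-f)^{-1}(1-x^{-1}S^{-1}),\\
\wt w&:=-x^{-1}(1-xS)(1-f)^{-1}w.
\end{align*}
The matrix $\wt h:=\wt f-x^{-1}S^{-1}$ has entries in $\mm$. The dual index $\wt Z_{m,N}$ is given by the formula for the index, with $\wt h,\wt v,\wt w$ in place of $h,v,w$ and with the functional $\langle\,\cdot\,\rangle^\sim_{m,N}$.
\end{definition}

For $v=w=0$, the index $Z_{N,B}$ is the integral \eqref{eq_index_intro}. The dual index is the same integral for $\wt f$, continued from $x=\infty$ to $x=0$ at each order in $\mathbf y$. This is the continuation prescribed in \cite{gl,fimmy}.

\begin{theorem}\label{th_main}
For every permutation $\pi$, every system of letters and all $N,B\in\ZZ^I$,
\[
Z_{N,B}=Z_\infty\sum_{\substack{m\in\ZZ_{\ge0}^I\\ m\sim B}}\epsilon(m,N)\,x^{m\cdot N}\,\wt Z_{m,N}.
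\]
The coefficient of each monomial in $\mathbf y$ converges in $\QQ((x))$. In particular the sum vanishes when $N$ has a negative entry.
\end{theorem}

We use the following standard form of Gaussian integration.

\begin{lemma}\label{lemma_gauss}
Let $\alpha,\beta,a,c$ be column vectors of indeterminates. Let $G$ be a matrix over $\QQ(x)$ and let $h$ be a matrix with entries in $\mm$. Set $Q:=\alpha^TG\beta+\alpha^Ta+c^T\beta$ and $H:=h(1-Gh)^{-1}$. Then
\[
\exp\big(\partial_\beta^Th\,\partial_\alpha\big)\,e^Q=\frac{\exp\big(Q+(c+G^T\alpha)^TH(a+G\beta)\big)}{\det(1-hG)}.
\]
\end{lemma}
\begin{proof}
Replace $h$ by $\tau h$, so that $H=\tau h(1-\tau Gh)^{-1}$. The two sides agree at $\tau=0$, and the left hand side is annihilated by $\partial_\tau-\partial_\beta^Th\,\partial_\alpha$. So is the right hand side, because
\[
\partial_\tau H=(1+HG)h(1+GH),\qquad-\partial_\tau\log\det(1-\tau hG)=\tr\big(h(1+GH)G\big).\qedhere
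\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $\mathcal L$ be the linear map which applies the operator $\exp\big(\sum_\ell\ell\,\partial_{\beta_\ell}^Th_\ell\,\partial_{\alpha_\ell}\big)$ to a series in $\alpha,\beta$ and then sets $\alpha_\ell=v_\ell$ and $\beta_\ell=w_\ell$. The entries of $h_\ell,v_\ell,w_\ell$ lie in $\mm^\ell$, so $\mathcal L$ sends a monomial of weight $e$ into $\mm^{\lceil e/2\rceil}$. Each coefficient in $\mathbf y$ therefore involves only finitely many monomials in $\alpha,\beta$. It follows that $\mathcal L$ can be applied term by term to \eqref{eq_reciprocity}, and that it commutes with the two functionals. On the left hand side we get $\mathcal L(J_{N,B})=Z_{N,B}$.

On the right hand side, $\kappa\wt J_{m,N}=\big\langle\exp\sum_\ell Q_\ell/\ell\big\rangle^\sim_{m,N}$. Here $Q_\ell$ is the form of Lemma \ref{lemma_gauss} in the variables $\alpha_\ell,\beta_\ell$, with
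\[
G=(1-x^\ell S)^{-1},\qquad a=-S^{-1}P_\ell,\qquad c=-x^{-\ell}\bar P_\ell.
\]
Apply the lemma for each $\ell$ with $(\ell h_\ell,G/\ell,a/\ell,c/\ell)$ in place of $(h,G,a,c)$. Put $H=h_\ell(1-Gh_\ell)^{-1}$ and $\Gamma=(1-f_\ell)^{-1}=(G^{-1}-h_\ell)^{-1}$. Then
\[
G+GHG=\Gamma,\qquad1+GH=\Gamma G^{-1},\qquad1+HG=G^{-1}\Gamma.
\]
Hence $\mathcal L$ replaces $\exp(Q_\ell/\ell)$ by
\[
\frac1{\det(1-h_\ell G)}\exp\frac{v_\ell^T\Gamma w_\ell+v_\ell^T\Gamma G^{-1}a+c^TG^{-1}\Gamma w_\ell+c^THa}{\ell}.
\]
The second and third terms in the numerator are $\wt v_\ell^{\,T}P_\ell$ and $\bar P_\ell^T\wt w_\ell$. For the fourth, use $H=G^{-1}\Gamma G^{-1}-G^{-1}$ and $x^{-\ell}G^{-1}S^{-1}=-(1-x^{-\ell}S^{-1})$ to get
\[
x^{-\ell}HS^{-1}=-(1-\wt f_\ell)+(1-x^{-\ell}S^{-1})=\wt h_\ell.
\]
Thus $c^THa=\bar P_\ell^T\wt h_\ell P_\ell$, and these three terms produce $\wt Z_{m,N}$. Finally
\[
\det(1-x^\ell S)\det(1-h_\ell G)=\det(1-f_\ell),
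\]
so the remaining factors multiply to $Z_\infty$.
\end{proof}

\begin{remark}
The passage from $(x,\pi,f,v,w)$ to $(x^{-1},\pi^{-1},\wt f,\wt v,\wt w)$ is an involution. Every expansion therefore comes with an inverse expansion. Moreover the sources in Theorem \ref{th_reciprocity} are independent variables. Differentiating with respect to them before setting $\alpha_\ell=v_\ell$ and $\beta_\ell=w_\ell$ gives expansions with arbitrary insertions of traces, that is, with Wilson lines.
\end{remark}

\subsection{Orbifold theories}

Let $K$ be a finite abelian group and let $I$ be its group of characters. Attach characters $\chi_x,\chi_y,\chi_z,\chi_p,\chi_q\in I$ to the five fugacities of $\mathcal N=4$ Yang--Mills theory. For each fugacity $a$, define the matrix $S_a$ by $(S_av)_i=v_{i\chi_a}$. The orbifold projection keeps a letter in $\tr U_i^{-1}\tr U_j$ exactly when its character is $i^{-1}j$. The orbifold theory therefore has letters
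\begin{equation}\label{eq_orbifold}
1-f=\frac{(1-xS_x)(1-yS_y)(1-zS_z)}{(1-pS_p)(1-qS_q)},\qquad v=w=0.
\end{equation}
We take $\mathbf y=(y,z,p,q)$, and $\pi$ is multiplication by $\chi_x$.

\begin{corollary}\label{cor_orbifold}
The index of the orbifold theory \eqref{eq_orbifold} satisfies the expansion of Theorem \ref{th_main}, where $\wt Z_{m,N}$ is the index of the orbifold theory with letters
\begin{equation}\label{eq_orbifold_dual}
1-\wt f=\frac{(1-x^{-1}S_x^{-1})(1-pS_p)(1-qS_q)}{(1-yS_y)(1-zS_z)}.
\end{equation}
\end{corollary}
\begin{proof}
We have $f\equiv xS_x$ modulo $\mm$, so Theorem \ref{th_main} applies. The matrices $S_a$ commute, so Definition \ref{def_index} gives \eqref{eq_orbifold_dual}.
\end{proof}

\begin{remark}
The five fugacities are independent here. The supersymmetry relation $pq=xyz$ is homogeneous in $y,z,p,q$, so it can be imposed degree by degree.

The insertions of Definition \ref{def_functional} are the products $\prod_i(\det U_i)^{b_i}$ in which $b$ sums to zero on each cycle of $\pi$. If $\chi_x$ generates $I$, they account for all baryonic sectors.
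\end{remark}

\begin{proof}[Proof of Theorem \ref{th_intro}]
Take $K=\ZZ_k$, let $\chi_x$ be a generator of $I$, let $\chi_y=\chi_x^{-1}$, and let the other three characters be trivial. Then \eqref{eq_orbifold} and \eqref{eq_orbifold_dual} are the letters $f$ and $\wt f$ of the introduction. Up to the choice of orientation of the cycle, they describe the theory $T$ of \cite{fimmy} and the theory $\wt T$ after the change of variables $\sigma_x$ of that paper. The product formula for $Z_\infty$ follows from $\det(1-tS^{\pm1})=1-t^k$. Corollary \ref{cor_orbifold} now gives the stated expansion.

For the inverse expansion, apply the corollary to $\wt T$ itself. In this theory $\chi_x=\chi_q$ is a generator of $I$ and the other characters are trivial. By \eqref{eq_orbifold_dual}, its dual is $T$ with fugacities $(q,p,x,y,z)$ replaced by $(y,z,x^{-1},q,p)$.
\end{proof}

\end{document}
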